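\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\rt}{\rightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
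\newtheorem{s}[theorem]{}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}

\title[Sharp bounds for the order of poles]{De Rham cohomology of local cohomology modules: sharp bounds for the order of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a non-zero ideal in a polynomial ring $R$ in $n$ variables over a field of characteristic zero. The powers of $I$ define a spectral sequence which starts from Ext modules over $R$ and converges to the de Rham cohomology of $H^i_I(R)$. We prove that it degenerates at $E_{n+1}$. If $I$ is graded and $n \geq 2$, it degenerates at $E_n$, and already its $E_2$ page is concentrated in one degree. For an arbitrary hypersurface we show that an exact $j$-form with a pole of order $q$ has a primitive with a pole of order at most $q+j-1$. For $n$-forms and a homogeneous hypersurface the bound is $q+n-2$, as Dimca conjectured. These bounds are attained.
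\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $K$ is a field of characteristic zero, $R = K[X_1,\ldots,X_n]$, and $\D = A_n(K)$ is the Weyl algebra. We write $\Omega$ for the de Rham complex of $R$. The de Rham cohomology $H^*(\partial;M)$ of a left $\D$-module $M$ is the cohomology of $\Omega\otimes_R M$.

In graded statements $\deg X_i = \omega_i > 0$ and $\omega = \sum \omega_i$. The \emph{weight} of a form is computed by giving $dX_i$ the degree $\omega_i$. To agree with \cite{P}, a cohomology class of weight $w$ is said to have degree $w-\omega$. Put $\E = \sum\omega_iX_i\partial_i$. A graded $\D$-module is \emph{generalized Eulerian} if each homogeneous element $m$ is killed by a power of $\E - \deg m$.

The modules $H^i_I(R)$ are holonomic \cite{Ly}, and they are Eulerian when $I$ is graded \cite{MZ}. Puthenpurakal \cite{P} proved two theorems about them. The first says that $H^*(\partial;H^i_I(R))$ is concentrated in degree $-\omega$ for graded $I$; see \cite{PS}, \cite{RWZ} for extensions. The second concerns a homogeneous isolated singularity $A = R/(f)$. It filters $H^{n-1}(\partial;H^1_{(f)}(R))$ by the order of the pole and embeds the quotients in the Koszul cohomology $H^{n-1}(\partial(f);A)$. Its main step bounds the pole of a primitive of an exact form. We obtain such bounds for all ideals, in all cohomological degrees.

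Let $I$ be a non-zero proper ideal, $M$ a left $\D$-module and $J$ an injective resolution of $M$ over $\D$. With the convention $I^a = R$ for $a \leq 0$, set
\[
P = \Omega\otimes_R\Gamma_I(J), \qquad P_k = \bigoplus_j \Omega^j\otimes_R (0:_J I^{k-n+j}).
\]
Then $0 = P_0\subseteq P_1\subseteq\cdots$ are subcomplexes with union $P$. We call the resulting spectral sequence the \emph{order spectral sequence} of $(I,M)$. Its $E_1$ page depends only on $I$ and the $R$-module $M$; see \ref{dual}. If $M$ is $I$-torsion, for instance if $M = H^i_I(R)$, then $H^*(P) = H^*(\partial;M)$. For $I = (f)$ and $M = R$ we get the filtration of the de Rham complex of $H^1_{(f)}(R)$ by the order of the pole. Our main theorem is the following.

\begin{thm}\label{main}
Let $I$ be any non-zero proper ideal and $M$ any left $\D$-module.
\begin{enumerate}[\rm (1)]
\item The map $H^*(P_n)\rt H^*(P)$ is surjective.
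\item A class in $H^*(P_k)$ which vanishes in $H^*(P)$ vanishes in $H^*(P_{k+n})$. Thus the order spectral sequence degenerates at $E_{n+1}$.
\item Let $I$ be graded and $M$ generalized Eulerian. Then $E_2$ is concentrated in degree $-\omega$. If $n\geq 2$, then $k+n$ can be replaced by $k+n-1$ in {\rm (2)}, and the spectral sequence degenerates at $E_n$.
\end{enumerate}
\end{thm}

For graded $I$, $n \geq 2$ and $M = H^i_I(R)$, this refines \cite[Theorem 1]{P} to
\[
H^*(\partial;H^i_I(R)) \cong \operatorname{image}\big(H^*(P_n)_{-\omega}\rt H^*(P_{2n-1})_{-\omega}\big).
\]
For hypersurfaces we find the best bound in each cohomological degree. A form over $R_f$ has \emph{pole order at most $q$} if it lies in $f^{-q}\Omega$.

\begin{thm}\label{hyp}
Let $f\in R$ be non-constant, $q\geq 0$ and $1\leq j\leq n$. Every exact $j$-form over $R_f$ of pole order at most $q$ has a primitive of pole order at most $q+j-1$. If $f$ is homogeneous and $j = n\geq 2$, it has one of pole order at most $q+n-2$.
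\end{thm}

From this we deduce a version of \cite[Theorem 2]{P} with no hypothesis on the singularities (Corollary \ref{filt}).

The case of a homogeneous isolated singularity goes back to Griffiths \cite{G} and Steenbrink \cite{St}. For singular projective hypersurfaces, Deligne and Dimca \cite{DD} bounded the poles needed to represent all classes, and Theorem \ref{main}(1) is an analogue of their result. Dimca \cite{Di} proved that the poles of primitives are bounded by $q$ plus a constant which depends on a resolution of $V(f)$. Barlet and Saito \cite{BS} proved a related finiteness theorem for the torsion of Brieskorn modules. Dimca conjectured that the constant can be taken to be $n-2$; see the discussion following Theorem 23 in Lairez \cite{La}, where there are $n+1$ variables. Theorem \ref{hyp} proves this conjecture, and Corollary \ref{milnor} contains it in the form stated by Lairez.

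Earlier degeneration is known for special singularities. If the projective hypersurface has isolated singularities, its pole order spectral sequence degenerates at $E_2$ exactly when they are weighted homogeneous \cite{DS}, \cite{S2}. For essential reduced arrangements in $\bP^3$ it degenerates at $E_3$ \cite{S3}. In general our bounds cannot be lowered, as a polynomial of Malgrange \cite{Ma} shows.

\begin{example}\label{ex}
Let $q\geq 1$ and $1\leq j\leq n$.
\begin{enumerate}
\item The bound $q+j-1$ is attained for $(X_1\cdots X_j)^2+X_1^{2j+2}+\cdots+X_j^{2j+2}$. If $j<n$, it is also attained for a homogeneous polynomial.
\item For $n \geq 2$ the bound $q+n-2$ is attained. If $q\geq 2$, one may take $f=(X_1\cdots X_n)^2+X_1^{2n}+\cdots+X_{n-1}^{2n}$.
\end{enumerate}
Hence the pages $E_{n+1}$ and $E_n$ in Theorem \ref{main} are optimal.
\end{example}

The paper is arranged as follows. Section one collects the homological tools. In section two we study local Euler operators on a resolution of $I$. Section three outlines the proof of Theorem \ref{main} and section four carries it out. Theorem \ref{hyp} and its corollaries are proved in section five, and Example \ref{ex} in section six.

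\section{Preliminaries}

\begin{s}\label{crit}
We use the standard criterion for degeneration; see \cite[Lemma 1.6]{LPS}. The spectral sequence of an exhaustive increasing filtration, bounded below, degenerates at $E_{c+1}$ if and only if $P_k\cap dP\subseteq dP_{k+c}$ for all $k$.
\end{s}

\begin{s}\label{induced}\textit{Induced complexes} (cf.\ \cite{S1}).
Let $W$ be an irreducible variety over $\bA^n = \operatorname{Spec}R$. Regard $\D$ as a constant sheaf of rings on $W$, and let $\sD(W)$ be the derived category of Zariski sheaves of right $\D$-modules.

For a sheaf $C$ of $R$-modules put $C_\D = C\otimes_R\D = C[\xi_1,\ldots,\xi_n]$. Here $\partial_i$ acts on the right as $\xi_i$, and $X_i$ acts as $X_i+\partial/\partial\xi_i$. Let $h\colon C\rt C'$ be a differential operator, so that all sufficiently long iterated commutators of $h$ with the $X_i$ vanish. Then
\[
h_\D = e^{-\sum X_i\xi_i}\,h\,e^{\sum X_i\xi_i}
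\]
is polynomial in $\xi$ and $\D$-linear, and $h\mapsto h_\D$ respects sums and composition.

So a bounded sheaf $C$ of dg $\Omega$-modules gives a complex $C_\D$, with differential $d+\sum \xi_i\,dX_i\wedge$. We denote this object of $\sD(W)$ again by $C$. A map which has a null-homotopy by differential operators is zero in $\sD(W)$.
\end{s}

\begin{s}\label{dual}
Consider the subcomplexes
\[
T_k = \bigoplus_j I^{k-j}\Omega^j\subseteq\Omega = T_0.
\]
We use the same letters for the associated sheaves. For a left $\D$-module $M$ let $M^\sharp = \Omega^n\otimes_R M$ be the corresponding right module. Up to signs, the wedge product identifies $P_k[n]$ with $\Hom_\D((\Omega/T_k)_\D,J^\sharp)$. Thus
\begin{equation}\label{ext}
H^{t+n}(P_k) = \Ext^t_\D\big((\Omega/T_k)_\D,M^\sharp\big).
\end{equation}
The $dX_i$ act as zero on $T_{k-1}/T_k$, which is therefore a complex of $R$-modules. The $E_1$ page consists of the groups $\Ext^*_R(T_{k-1}/T_k,M^\sharp)$. The complexes $(T_k)_\D$ have finitely generated terms, so in the graded case all these Ext groups are graded. We may then take $J$ injective in the category of graded modules.

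Since $\D$ is flat over $R$, the complex $(0:_JI^a)$ computes $\Ext^*_R(R/I^a,M)$. Suppose $M = R$ and $I$ is locally a complete intersection of pure height $h$. Then this Ext is zero outside degree $h$, where it is the submodule of $H^h_I(R)$ killed by $I^a$. So, compatibly with $k$,
\begin{equation}\label{lci}
P_k[h]\simeq \bigoplus_j\Omega^j\otimes_R(0:_{H^h_I(R)}I^{k-n+j}).
\end{equation}
For other ideals we filter the resolution $J$, and make no claim about the filtration of $H^i_I(R)$ itself by annihilators.
\end{s}

\begin{s}\label{filtered}
Let $\cR = \bigoplus_p\D_{\leq p}v^p$ be the Rees algebra of the filtration by order. Let $\sG(W)$ be the derived category of sheaves of graded right $\cR$-modules. Setting $v=1$ gives an exact functor $\sG(W)\rt\sD(W)$. It is a direct limit, so it commutes with derived direct images.

Suppose $C$ as in \ref{induced} has a finite decreasing filtration $\sigma$ by dg submodules, with $dX_i\wedge\sigma^jC\subseteq\sigma^{j+1}C$. Filter $C_\D$ by the subcomplexes $\sum_j\sigma^jC\otimes\D_{\leq p+j}$. The Rees complex is an object of $\sG(W)$, still denoted $C$, which lifts $C\in\sD(W)$. It is an iterated extension of the complexes $\gr^j_\sigma C\otimes_R\cR(j)$. Hence a filtered map which is a quasi-isomorphism on $\gr_\sigma$ is invertible in $\sG(W)$.

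Complexes of differential forms are filtered by $\sigma^jC = C^{\geq j}$. We need $\sG$ only because of the next lemma.
\end{s}

\begin{lemma}\label{rigid}
Suppose $\sigma^jC = C^{\geq j}$ and $\sigma^jC' = C'^{\geq j}$, and that the terms of $C'$ are subsheaves of vector bundles on $W$. Then a morphism $C\rt C'$ in $\sG(W)$ is determined by its restriction to any non-empty open set.
\end{lemma}
\begin{proof}
As $\cR$ is flat over $R$, adjunction gives
\[
\Hom\big(C^j\otimes\cR(j)[-j],\,C'^{l}\otimes\cR(l)[i-l]\big) = \Ext_R^{i+j-l}\big(C^j,\,C'^{l}\otimes\D_{\leq l-j}\big),
\]
where Ext is taken in sheaves of $R$-modules. For $i\leq 0$ this vanishes unless $i=0$ and $j=l$. In that case it is $\Hom_R(C^j,C'^j)$, on which restriction is injective because $W$ is irreducible. The same vanishing holds on open subsets. The long exact sequences of $\Hom$ now give the result, by induction on the lengths of $C$ and $C'$.
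\end{proof}

\begin{lemma}\label{glue}
Let $W = W'\cup U$ be an open cover. The following hold in $\sG$ and in $\sD$.
\begin{enumerate}[\rm (1)]
\item Let $C,C'$ be objects on $W$. Morphisms $C\rt C'$ on $W'$ and on $U$ which agree on $W'\cap U$ come from a morphism on $W$.
\item If $\alpha\colon C\rt C'$ is zero on $W'$ and $\beta\colon C'\rt C''$ is zero on $U$, then $\beta\alpha=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the Mayer--Vietoris sequence. In (2), $\alpha$ factors through $\bR\Gamma_{W\setminus W'}C'$. This object is the extension by zero of its restriction to $U$. So its map to $C''$, being zero on $U$, is zero.
\end{proof}

\begin{s}\label{trace}\textit{The trace.}
Let $\pi\colon Y\rt X$ be a proper birational morphism of smooth varieties. The Cousin resolutions $\mathcal{C}_X^{j,\bullet}$ of the $\Omega_X^j$ form a double complex of flasque sheaves. There is an $\cO_X$-linear map of double complexes $\Tr\colon\pi_*\mathcal{C}_Y\rt\mathcal{C}_X$, which is the identity where $\pi$ is an isomorphism; see \cite{EZ} and \cite[\S\S3--5]{Y}. It commutes with $dg\wedge = [d,g]$ for $g \in \cO_X$, so it is $\Omega_X$-linear.

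Let $G$ be a bounded complex of $\cO_X$-modules with integrable connection $\nabla$. Let $G^{(0)}\subseteq G^{(1)}\subseteq\cdots$ be subcomplexes with locally free terms, possibly of infinite rank, such that $\nabla G^{(j)}\subseteq\Omega^1_X\otimes G^{(j+1)}$. Write $\Omega_X(G)$ and $\Omega_Y(G)$ for the total complexes of $\Omega^j_X\otimes G^{(j)}$ and $\Omega^j_Y\otimes\pi^*G^{(j)}$. Tensoring the Cousin resolutions with the $G^{(j)}$ gives flasque resolutions of these, and $\Tr\otimes 1$ is a chain map. We obtain
\[
\Tr\colon\bR\pi_*\Omega_Y(G)\rt\Omega_X(G),
\]
natural in $G^{(\bullet)}$ and left inverse to pullback. The construction respects the filtration by $j$. So for $X\subseteq\bA^n$ open, $\Tr$ is a morphism in $\sG(X)$.
\end{s}

\section{Euler operators on a resolution}

\begin{s}
Let $\pi\colon Y\rt\bA^n$ be the functorial principalization of $I$ \cite[Chapter 3]{Ko}. It is a composite of blow-ups with smooth centres, and an isomorphism outside $V(I)$. We have $I\cO_Y=\cO_Y(-F)$ with $F=\sum m_iZ_i$, where $m_i \geq 1$ and $Z=\sum Z_i$ has simple normal crossings. If $I$ is graded, the centres are $\mathbb{G}_m$-invariant. Put $X^\circ=\bA^n\setminus\{0\}$.
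\end{s}

\begin{lemma}\label{cover}
$Z$ is covered by $n$ affine open subsets of $Y$. If $I$ is graded and $n\geq2$, then $Z\cap\pi^{-1}X^\circ$ is covered by $n-1$ affine open subsets of $Y$.
\end{lemma}
\begin{proof}
Embed $Y$ as a closed subvariety of $\bA^n\times\bP^s$. The projection $\rho\colon Y\rt\bP^s$ is affine and $\dim\overline{\rho(Z)}\leq n-1$. So the complements of $n$ general hyperplanes cover $\rho(Z)$. Take their inverse images.

In the graded case choose the embedding equivariant, with homogeneous coordinates $a_i$ on $\bP^s$ which are weight vectors. Choose positive integers $N$ and $e_{ij}$ such that the $a_i^NX_j^{e_{ij}}$ all have the same weight. These sections define a $\mathbb{G}_m$-invariant affine morphism from $\pi^{-1}X^\circ$ to a projective space. All orbits in $\pi^{-1}X^\circ$ have dimension one, so the image of $Z \cap \pi^{-1}X^\circ$ has dimension at most $n-2$. Now $n-1$ hyperplanes suffice.
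\end{proof}

\begin{s}\label{euler}
Put $\Lambda=\Omega_Y^\bullet(\log Z)$, and let $U\subseteq Y$ be affine. The residue $\Lambda^1\rt\cO_{Z_i}$ lifts on $U$ to a map $\Lambda^1 \rt \cO_U$, that is, to a logarithmic vector field $\theta_i$. Let $\iota_i$ be contraction with $\theta_i$ and put $L_i=d\iota_i+\iota_id$. For $B=\sum b_iZ_i$ these operators preserve $\Lambda(-B)$, and
\begin{equation}\label{eig}
L_i \text{ acts on } \Lambda(-B)/\Lambda(-B-Z_i) \text{ as multiplication by } b_i.
\end{equation}
To see this, take local coordinates adapted to $Z$ with $Z_i=V(y)$. Then $\theta_i=y\partial_y+y\eta$ with $\eta$ logarithmic. The Lie derivative along $y\partial_y$ acts on the quotient as $b_i$. The Lie derivative along $y\eta$ is $y(L_\eta+\frac{dy}{y}\wedge\iota_\eta)$, which acts as zero.

Define subcomplexes $S_a$ of $\Omega_Y$ by
\[
S_a^j=I^{a-j}\Omega^j_Y\cap\Lambda^j(-Z).
\]
We have $I\Omega_Y^j\subseteq\Lambda^j(-Z)$ and $\Omega^n_Y=\Lambda^n(-Z)$. Therefore
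\begin{equation}\label{large}
S_a^j=I^{a-j}\Omega_Y^j\quad\text{for all } j, \text{ if } a\geq n.
\end{equation}
In any decreasing family of complexes we write $u$ for the map which lowers the index by one.
\end{s}

\begin{lemma}\label{local}
For $a\geq1$ and $l\geq0$, the map $u\colon S_a/S_{a+l}\rt S_{a-1}/S_{a-1+l}$ is zero in $\sD(U)$.
\end{lemma}
\begin{proof}
Each $L_i$ preserves every $S_b$, and $\iota_i(S_b)\subseteq S_{b-1}$. Consider the chain map
\[
\psi=\prod_i\prod_{b=1}^N\Big(1-\frac{L_i}{b}\Big),
\]
with any fixed order of the indices $i$. By \eqref{eig} it sends $\Lambda(-Z)$ into $\Lambda(-(N+1)Z)$, which lies in $S_{a+l}$ for large $N$. Expand the product. Each term of $1-\psi$ has the form $L_i\psi'$, where $\psi'$ is a chain map preserving every $S_b$, and $L_i\psi'=d\iota_i\psi'+\iota_i\psi'd$. So $1-\psi=dh+hd$ for a differential operator $h$ with $h(S_b)\subseteq S_{b-1}$ for all $b$. This $h$ induces a null-homotopy of $u$.
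\end{proof}

\begin{s}\label{koszul}
The trace does not apply to $T_k$, since $I^a$ need not be locally free. We use instead the de Rham algebra of a Koszul complex, familiar from derived de Rham cohomology \cite{Bh}.

Let $V$ be a vector bundle on a smooth variety $W$, with a map $\varphi\colon V\rt\cO_W$. In a local basis $e_1,\ldots,e_r$ with $\varphi(e_b)=f_b$, put
\[
\cK(V)=\Omega_W[z_1,\ldots,z_r]\otimes\textstyle\bigwedge(e_1,\ldots,e_r).
\]
Here $e_b$ has cohomological degree $-1$ and the symbol $z_b=de_b$ has degree $0$. The differential $\mathbf{d}$ is the derivation extending that of $\Omega_W$ by
\[
\mathbf{d}e_b=z_b+f_b,\qquad\mathbf{d}z_b=-df_b.
\]
The rule $d(ge)=dg\cdot e+g\,de$ makes this independent of the basis. Let $\sigma^j$ be the part of form degree at least $j$. Let $\cK_a(V)$ be the part where the form degree plus the degree in $z$ is at least $a$. The $\Omega_W$-algebra map
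\[
\epsilon\colon\cK(V)\rt\Omega_W,\qquad e_b\mapsto0,\quad z_b\mapsto-f_b,
\]
is a chain map. The filtrations and $\epsilon$ are also independent of the basis.

Now fix generators $f_1,\ldots,f_r$ of $I$, and take $V=\cO^r$ on $\bA^n$ and on $Y$. Call the resulting complexes $\cK_a$ and $\cK_{a,Y}$. Then $\epsilon(\cK_a)=T_a$. Let $G$ be the Koszul complex of $R[z]$ on the elements $z_b+f_b$, with $\nabla z_b=-df_b$, and put $G^{(j)}=(z)^{a-j}G$. The terms of $G^{(j)}$ are free over $R$, and $\cK_a=\Omega_{\bA^n}(G)$, $\cK_{a,Y}=\Omega_Y(G)$. So \ref{trace} gives maps $\Tr\colon\bR\pi_*\cK_{a,Y}\rt\cK_a$ which commute with $u$. Finally set
\[
\wt S_a=\cK_{a,Y}\cap\epsilon^{-1}(S_a).
\]
\end{s}

\begin{proposition}\label{split}
Let $U\subseteq Y$ be affine.
\begin{enumerate}[\rm (1)]
\item In $\sG(U)$ there are morphisms $s_a\colon S_a\rt\wt S_a$ with $\epsilon s_a=1$, such that $u\colon\wt S_{a+1}\rt\wt S_{a}$ equals $s_{a}u\epsilon$.
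\item For $a\geq1$ and $l\geq0$, the map $u\colon\wt S_a/\wt S_{a+l}\rt\wt S_{a-1}/\wt S_{a-1+l}$ is zero in $\sD(U)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\cO_U^r=V_1\oplus V_0$, where $\varphi$ kills $V_0$ and maps $V_1$ isomorphically onto $\cO_U(-F)$. Grade $\cK(\cO_U^r)$ by the number of factors $e$ or $de$ with $e\in V_0$, and let $\cN$ be the positive part. The grading is compatible with $\mathbf{d}$ and with both filtrations, and $\epsilon(\cN)=0$. Thus
\[
\wt S_a=S_a'\oplus\cN_a,\qquad S'_a=\cK_a(V_1)\cap\epsilon^{-1}(S_a),\quad\cN_a=\cN\cap\cK_{a,Y}.
\]

Locally let $e$ generate $V_1$, and put $g=\varphi(e)$ and $b=\max(a-j,0)$. Then
\[
\gr^j_\sigma\cK_a(V_1)=\Omega^j_Y\otimes\big[z^b\cO[z]\,e\xrightarrow{z+g}z^b\cO[z]\big].
\]
As $g$ is a non-zero-divisor, $\epsilon$ maps this complex onto $g^b\Omega_Y^j$ with acyclic kernel. Passing to the inverse image of $S_a$ changes neither the filtered kernel nor the surjectivity on $\gr_\sigma$. So $\epsilon\colon S'_a\rt S_a$ is invertible in $\sG(U)$. Let $s_a$ be its inverse followed by the inclusion in $\wt S_a$.

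Let $h$ be the $\Omega_U$-linear derivation of degree $-1$ which kills $V_0$, $V_1$ and $dV_1$, and sends $de$ to $e$ for $e\in V_0$. Evaluating on generators shows that $\mathbf{d}h+h\mathbf{d}$ multiplies the part of grade $p$ by $p$. Also $h$ preserves $\sigma$, and $h(\cN_{a+1})\subseteq\cN_{a}$. Dividing by $p$, we get a filtered null-homotopy of $u\colon\cN_{a+1}\rt\cN_{a}$. This proves (1). The same homotopy works on the quotients $\cN_a/\cN_{a+l}$. Together with Lemma \ref{local} for the summands $S'_a/S'_{a+l}$, this proves (2).
\end{proof}

\section{Outline of proof of Theorem \ref{main}}
By \eqref{ext}, it is enough to prove a statement about the complexes $T_k$ in which $M$ does not appear.

\begin{theorem}\label{key}
Let $X\subseteq\bA^n$ be open, and suppose that $Z\cap\pi^{-1}X$ is covered by $c\geq1$ affine open subsets of $Y$. Let $k,l\geq0$ with $k+c\geq n$. Then the natural map
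\[
T_{k+c}\rt T_k/T_{k+l}
\]
is zero in $\sD(X)$.
\end{theorem}

We pull $T_{k+c}$ back to $S_{k+c}$ on $Y$. There we have two tasks. We must lift to the complexes $\wt S$, so that the trace applies, and we must make the lift factor through $\wt S_{k+l}$. Proposition \ref{split} does both on one affine set. Each further open set lowers the index by one, and the point is that this single step serves both tasks. We then return to $X$ by the trace and identify the composite by Lemma \ref{rigid}.

Theorem \ref{key} resembles the Brian\c{c}on--Skoda theorem. The idea of replacing the powers of $I$ by free complexes on a blow-up and then splitting off the base is used for that theorem in \cite{MMRS}. The splitting of the direct image from a resolution is used for Gauss--Manin systems in \cite{BS}.

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{key}]
Let $U_1,\ldots,U_c$ be the given sets. The target is supported on $V(I)$, so we may replace $X$ by any neighbourhood of $X\cap V(I)$. As $\pi$ is proper, we may thus assume that the $U_p$ cover $\pi^{-1}X$. Replace $U_p$ by $U_p\cap\pi^{-1}X$. The conclusions of Proposition \ref{split} persist on these smaller sets. Put $W_p=U_1\cup\cdots\cup U_p$ and $Q_a=\wt S_a/\wt S_{a+l}$.

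\textit{Claim.} For $1\leq p\leq c$ and $a=k+c-p$ there is a morphism $\chi_p\colon S_{k+c}\rt\wt S_{a+1}$ in $\sG(W_p)$ such that
\begin{enumerate}[(i)]
\item $\epsilon\chi_p=u^{p-1}$;
\item the composite of $u\chi_p$ with $\wt S_a\rt Q_a$ is zero in $\sD(W_p)$.
\end{enumerate}

For $p=1$ take $\chi_1=s_{k+c}$ and apply Proposition \ref{split}. Suppose $\chi_p$ is constructed and $p<c$. Let $s_a$ be the morphism given by Proposition \ref{split} on $U_{p+1}$. On $W_p\cap U_{p+1}$ we have
\[
u\chi_p=s_au\epsilon\chi_p=s_au^p.
\]
By Lemma \ref{glue}(1) there is $\chi_{p+1}\colon S_{k+c}\rt\wt S_a$ on $W_{p+1}$ which restricts to $u\chi_p$ on $W_p$ and to $s_au^p$ on $U_{p+1}$. The equality $\epsilon\chi_{p+1}=u^p$ holds on both sets, so it holds on $W_{p+1}$ by Lemma \ref{rigid}. Now consider
\[
S_{k+c}\xrightarrow{\chi_{p+1}}Q_a\xrightarrow{u}Q_{a-1}
\]
in $\sD(W_{p+1})$. The first map is zero on $W_p$ by (ii). The second is zero on $U_{p+1}$ by Proposition \ref{split}(2). By Lemma \ref{glue}(2) the composite is zero. This proves the claim.

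Since $k+c\geq n$, pullback of forms sends $T_{k+c}$ to $\pi_*S_{k+c}$ by \eqref{large}. In $\sG(X)$ form the composite
\[
T_{k+c}\rt\bR\pi_*S_{k+c}\xrightarrow{u\chi_c}\bR\pi_*\wt S_k\rt\bR\pi_*\cK_{k,Y}\xrightarrow{\Tr}\cK_k\xrightarrow{\epsilon}T_k.
\]
Outside $V(I)$ it is the inclusion, by (i). By Lemma \ref{rigid} it is the inclusion on $X$.

By (ii), $u\chi_c$ factors through $\wt S_{k+l}$ in $\sD(\pi^{-1}X)$. The last three arrows commute with $u$. Hence the inclusion $T_{k+c}\rt T_k$ factors through $T_{k+l} \rt T_k$ in $\sD(X)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work in the derived category of right $\D$-modules and omit the subscript $\D$. Apply Lemma \ref{cover} and Theorem \ref{key} with $X = \bA^n$, and take derived global sections. We find that
\[
T_{k+n}\rt T_k/T_l\quad\text{is zero for } l\geq k\geq0. \tag{$*$}
\]

(1) The terms of $J' = \Gamma_I(J)^\sharp$ are injective over $R$, and $\Ext^*_\D(C_\D,-)=\Ext^*_R(C,-)$ for an $R$-module $C$. Therefore
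\[
H^{t+n}(P)=\Hom(\Omega,J'[t]),\qquad H^{t+n}(P_l)=\Hom(\Omega/T_l,J'[t]).
\]
Any class in $H^*(P)$ comes from some $P_l$, so it factors through $\Omega\rt\Omega/T_l$. By $(*)$ with $k=0$, this map factors through $\Omega \rt \Omega/T_n$. So the class comes from $P_n$.

(2) Let $x\colon\Omega/T_k\rt M^\sharp[t]$ be a class which vanishes in $H^*(P_l)$, where $l\geq k$. Then $x$ factors as
\[
\Omega/T_k\rt T_k[1]\rt(T_k/T_l)[1]\xrightarrow{y}M^\sharp[t].
\]
Its image in $H^*(P_{k+c})$ therefore factors through the composite
\[
y_c\colon T_{k+c}[1]\rt(T_k/T_l)[1]\xrightarrow{y}M^\sharp[t].
\]
By $(*)$ we have $y_n=0$. The degeneration follows from \ref{crit}.

(3) On any graded $\D$-module, $\tau(m)=(\E-\deg m)m$ defines a natural $\D$-linear endomorphism. By hypothesis $M=\bigcup_a\ker\tau^a$. The functor \eqref{ext} commutes with direct limits in $M$, so $\tau$ is locally nilpotent on $H^*(P_k)$.

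Let $\iota$ be contraction with $\E$. It maps $P_k$ to $P_{k+1}$, and $d\iota+\iota d=w+\tau$ in weight $w$. If $w\neq0$, then $w+\tau$ is invertible on the weight $w$ part of $H^*(P_k)$. So $H^*(P_k)\rt H^*(P_{k+1})$ is zero in weight $w$ for all $k$. Hence the derived exact couple, and with it $E_2$, vanishes in every weight $w \neq 0$.

It remains to treat a class $x$ of weight zero, with $n\geq2$ and $k\geq1$. Choose $y$ as in (2), of weight zero, and put $c=n-1$. By Lemma \ref{cover} and Theorem \ref{key}, the sheafification of $y_c$ is zero on $X^\circ$. So the composite of $y_c$ with $M^\sharp\rt\bR\Gamma(X^\circ,M^\sharp)$ is zero. Thus $y_c$ lifts to a morphism $T_{k+c}[1]\rt\bR\Gamma_\m(M)^\sharp[t]$ of weight zero, where $\m=(X_1,\ldots,X_n)$. We show that every such morphism vanishes.

Let $N=H^i_\m(M)$. For homogeneous $g$ we have $\tau(m/g)=\tau(m)/g$, so the \v{C}ech complex shows that $N$ is generalized Eulerian. As $N$ is $\m$-torsion, Kashiwara's lemma gives $N=K[\partial]\otimes_K(0:_N\m)$, and $N$ is injective over $R$. On $(0:_N\m)$ the operator $\E$ acts as $-\omega$, so this space lies in degree $-\omega$. Therefore $N^\sharp$ lies in weights $\leq0$. On the other hand $T_{k+c}$ lies in positive weights, since $I\subseteq\m$. The groups $\Ext^*_\D(T_{k+c},N^\sharp)$ are computed by a complex with terms $\Hom_R(T^j_{k+c},N^\sharp)$, so they vanish in weight zero. This holds for every $i$. Hence $y_c=0$.
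\end{proof}

\section{Proof of Theorem \ref{hyp}}
We prove the first assertion in a form which allows projective space and fractional powers of $f$.

\begin{proposition}\label{twist}
Let $\Delta$ be an effective divisor on a smooth variety $X$, and let $q\geq0$ be rational. Let $\cL$ be a line bundle, with a connection $\nabla$ on $\cL(*\Delta)$. Assume that locally $\nabla e=-q\frac{dg}{g}e$ for a generator $e$ of $\cL$ and an equation $g$ of $\Delta$. Assume also that $H^p(X,\Omega_X^i\otimes\cL(i\Delta))=0$ for all $p>0$ and all $i$. Then every global section $\alpha$ of $\Omega^j_X\otimes\cL$ which is exact on $X\setminus\Delta$ has a global primitive in $\Omega_X^{j-1}\otimes\cL((j-1)\Delta)$.
\end{proposition}
\begin{proof}
Let $\pi\colon Y\rt X$ be a log resolution of $\Delta$ which is an isomorphism outside $\Delta$. Write $\pi^*\Delta=\sum m_iZ_i$ and $Z=\sum Z_i$. Put $G^{(i)}=\cL(i\Delta)$ in \ref{trace}. Since $Z\leq\pi^*\Delta$, the complex $\Lambda'=\Omega_Y^\bullet(\log Z)\otimes\pi^*\cL$ is a subcomplex of $\Omega_Y(G)$.

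We recall why $\Lambda'$ computes the cohomology of $Y \setminus Z$ (cf.\ \cite{De}). Let $B=\sum b_iZ_i\geq0$. By the computation in \ref{euler}, the local operator $\nabla\iota_i+\iota_i\nabla$ acts on $\Lambda'(B+Z_i)/\Lambda'(B)$ as $-(qm_i+b_i+1)\neq0$. So these quotients are acyclic, and $\Lambda'\rt\Lambda'(*Z)$ is a quasi-isomorphism. Thus $\mathbb{H}^j(Y,\Lambda')=\mathbb{H}^j(Y\setminus Z,\Lambda')$.

Now $\pi^*\alpha$ is a closed section of $\Lambda'^j$ which is exact on $Y\setminus Z$. Its class is therefore zero in $\mathbb{H}^j(Y,\Lambda')$, and so in $\mathbb{H}^j(Y,\Omega_Y(G))$. Applying the trace, we see that $\alpha$ has class zero in $\mathbb{H}^j(X,\Omega_X(G))$. By the vanishing hypothesis this group is computed by global sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
For the first assertion take $X=\bA^n$ and $\cL=f^{-q}\cO_X$ in Proposition \ref{twist}.

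Let $f$ be homogeneous and let $\alpha\in f^{-q}\Omega^n$ be exact. Take $I=(f)$ and $M=R$. By \eqref{lci}, $\alpha$ gives a class in $H^*(P_q)$ which vanishes in $H^*(P)$. By Theorem \ref{main}(3) it vanishes in $H^*(P_{q+n-1})$. This says that $\alpha-d\beta\in\Omega^n$ for some $\beta$ of pole order at most $q+n-2$. Every element of $\Omega^n$ has a polynomial primitive, and the result follows.
\end{proof}

\begin{s}
Let $f$ be homogeneous and non-constant, $A=R/(f)$ and $2\leq j\leq n$. We have $H^j(\partial;H^1_{(f)}(R))=H^j(\partial;R_f)$. Let $\F_\nu$ be the subspace of classes of closed forms of pole order at most $\nu$.

If $\nu\geq1$ and $a/f^\nu$ is a closed $j$-form of weight zero, then $f\,da=\nu\,df\wedge a$. So $a$ has a class in the Koszul cohomology
\[
H^j(\partial(f);A)_{(\nu+n-j)\deg f-\omega},
\]
graded as in \cite{P}. Let $C_\nu$ be the space of these classes. Let $B_\nu\subseteq C_\nu$ be the subspace given by the forms $a/f^\nu=d\beta$, where $\beta$ has weight zero and pole order at most $\nu+\min(j,n-1)-1$. Both spaces are defined by finite linear algebra.
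\end{s}

\begin{corollary}\label{filt}
We have $\F_0=0$, $\F_j=H^j(\partial;H^1_{(f)}(R))$, and $\F_\nu/\F_{\nu-1}\cong C_\nu/B_\nu$ for $\nu\geq1$.
\end{corollary}
\begin{proof}
The first equality is the Poincar\'e lemma. The second follows from Theorem \ref{main}(1) and \eqref{lci}. The closed forms $a/f^\nu$ of weight zero map onto both quotients, and we compare the kernels.

If the class of $a/f^\nu$ lies in $\F_{\nu-1}$, then $(a-fc)/f^\nu$ is exact for some $c$. So $[a]\in B_\nu$ by Theorem \ref{hyp}. Conversely let $[a]\in B_\nu$. After subtracting an exact form we may assume $a=df\wedge b+fc$. If $\nu\geq2$, then $a/f^\nu+d(b/f^{\nu-1})/(\nu-1)$ has pole order at most $\nu-1$. If $\nu=1$, then $b$ is a polynomial $(j-1)$-form of weight zero, so $b=0$.
\end{proof}

For an isolated singularity and $j=n-1$ it is shown in \cite{P} that $B_\nu=0$, and the isomorphisms above are then the maps $\eta_\nu$ of that paper.

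The next corollary concerns the pole order spectral sequence of \cite{DS}, which computes the cohomology of the Milnor fibre for all eigenvalues of the monodromy.

\begin{corollary}\label{milnor}
Let all $\omega_i=1$ and $n\geq2$. Let $f$ be homogeneous of degree $\delta>0$, and put $d_f=d-df\wedge$. Let $\zeta\in d_f\Omega^j$ have all its components in weights $\leq k$. Then $\zeta$ has a $d_f$-primitive with components in weights $\leq k+(j-1)\delta$. Consequently the spectral sequence of $(\Omega,d_f)$ with $E_1=H^*(\Omega,df\wedge)$ degenerates at $E_n$.
\end{corollary}
\begin{proof}
The case $j=0$ is clear, as $df\wedge$ is injective on $R$. Let $1\leq j\leq n-1$. We may assume that all weights which occur are congruent to $k>0$ modulo $\delta$. Choose non-zero rational numbers $\gamma_q$, for rational $q>0$, with $\gamma_{q+1}=q\gamma_q$. Let $\iota$ be contraction with $\E$. For $\beta$ of weight $q\delta>0$ put $\Theta(\beta)=\gamma_qf^{-q}\iota\beta$. Cartan's formula gives $\Theta d_f=-d\Theta$.

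On $\bP^{n-1}$ consider $\cL=f^{-q}\cO(q\delta)$. By the Euler sequence, $\Theta$ maps the $(i+1)$-forms of weight $q\delta$ onto $\Gamma(\Omega^i_{\bP^{n-1}}\otimes\cL)$. By Bott's formula Proposition \ref{twist} applies. Using it for the exact $j$-form $\Theta\zeta$, with $q=k/\delta$, we find $\beta$ of weight $k+(j-1)\delta$ with $\Theta(\zeta-d_f\beta)=0$.

Let $\zeta'$ be the top component of $\zeta-d_f\beta$. Its weight is at most $k+j\delta$. We have $df\wedge\zeta'=0$, and $\iota\zeta'=f\iota b$ for some homogeneous $b$. Applying $\iota$ to the first equation gives $\zeta'=df\wedge\iota b/\delta$. Replacing $\beta$ by $\beta-\iota b/\delta$ lowers the top weight of $\zeta-d_f\beta$ and keeps this form in $\ker\Theta$. After finitely many steps $\zeta=d_f\beta$.

The differential $d_r$ lowers weights by $(r-1)\delta$, and $j-1\leq n-2$. So $d_r=0$ for $r\geq n$.
\end{proof}

\section{Example \ref{ex}}
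Fix $m,q\geq1$ and put $N=2m+2$. In $K[x_1,\ldots,x_m]$ let
\[
\mu_0=(x_1\cdots x_m)^2,\qquad\mu_i=x_i^N\ \ (1\leq i\leq m),\qquad g=\mu_0+\cdots+\mu_m.
\]
Put $s_1=\cdots=s_m=\frac12-q$ and $s_0=q-ms_1$. Then $\sum s_l=q$, and $2s_0+Ns_i=1$ for $i\geq1$. Write $(s)_r=s(s+1)\cdots(s+r-1)$ and $dx=dx_1\wedge\cdots\wedge dx_m$.

\begin{proposition}\label{sharp}
The form
\[
\alpha=\big(s_1^m-(s_0-m)_m\,\mu_0\big)\,g^{-q}dx
\]
is exact, and has no primitive of pole order at most $q+m-2$.
\end{proposition}
\begin{proof}
For $\kappa\in\mathbb{Z}^{m+1}$ write $\mu^\kappa=\prod\mu_l^{\kappa_l}$ and $|\kappa|=\sum\kappa_l$. Put $t_l=s_l+\kappa_l$ and $p=q+|\kappa|=\sum t_l$. Then
\begin{equation}\label{der}
\frac{\partial}{\partial x_i}\Big(\frac{x_i\mu^\kappa}{g^p}\Big)=\frac{\mu^\kappa\big((2t_0+Nt_i)g-p(2\mu_0+N\mu_i)\big)}{g^{p+1}}.
\end{equation}

\textit{Exactness.} If $\mu^\kappa$ is a polynomial and $|\kappa|\geq0$, put $[\kappa]=(q)_{|\kappa|}\mu^\kappa g^{-p}dx$. Let $\mathbf{e}_l$ be the unit vectors and put $\rho_l=[\kappa+\mathbf{e}_l]-t_l[\kappa]$. Then $\sum\rho_l=0$, and $2\rho_0+N\rho_i$ is exact by \eqref{der}. As $N\neq2m$, every $\rho_l$ is exact. Modulo exact forms we get
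\[
s_1^m\,[0]\equiv[(0,1,\ldots,1)]\equiv(s_0-m)_m\,[(-m,1,\ldots,1)].
\]
Since $\mu_1\cdots\mu_m/\mu_0^m=\mu_0$, this says that $\alpha$ is exact.

\textit{The lower bound.} If $\kappa\geq0$ and $|\kappa|\leq m$, then $2\kappa_0<N$, so such a $\kappa$ is determined by $\mu^\kappa$. Define a linear form $\lambda$ on $K[x]$ by
\[
\lambda(\mu^\kappa)=\prod_l(s_l)_{\kappa_l}\quad\text{for }\kappa\geq0,\ |\kappa|=m-1,
\]
and $\lambda=0$ on all other monomials. Let $p=q+m-2$. We claim that
\begin{equation}\label{kill}
\lambda\Big(g\frac{\partial b}{\partial x_i}-pb\frac{\partial g}{\partial x_i}\Big)=0
\end{equation}
for every monomial $b$ and every $i$.

The argument of $\lambda$ is a combination of the $\mu_lb/x_i$. So we may assume that $b/x_i=\mu^\kappa$, with $|\kappa|=m-2$ and $\kappa+\mathbf{e}_l\geq0$ for some $l$. The exponents $2\kappa_0+N\kappa_h$ of $\mu^\kappa$ are even and at least $-1$, hence non-negative. If $l\geq1$ and $\kappa_l=-1$, the exponent of $x_l$ is $2\kappa_0-N<0$, which is impossible. If $\kappa_0=-1$, then $\kappa_1+\cdots+\kappa_m=m-1$; so some $\kappa_h$ is zero and the exponent of $x_h$ is $-2$, which is also impossible. Thus $\kappa\geq0$.

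It follows that $\lambda(\mu^\kappa\mu_l)=ct_l$ for all $l$, where $c=\prod(s_l)_{\kappa_l}$. Applying $\lambda$ to the numerator in \eqref{der} gives $c(2t_0+Nt_i)p-cp(2t_0+Nt_i)=0$. This proves \eqref{kill}.

If $\alpha$ had a primitive of pole order at most $p$, then $\lambda$ would kill $g^{p+1}\alpha/dx$ by \eqref{kill}. But $\lambda(\mu_0g^{m-1})=0$, and $\lambda(g^{m-1})=(q)_{m-1}$ by the multinomial Vandermonde identity. Hence $\lambda(g^{p+1}\alpha/dx)=s_1^m(q)_{m-1}\neq0$.
\end{proof}

\begin{s}
Take $m=j$ and $x_i=X_i$. A primitive of $\alpha$ in $n$ variables restricts to one in $j$ variables. This proves the first assertion of Example \ref{ex}(1).
\end{s}

\begin{s}
Now let $m<n$, let all $\omega_i=1$, and put $x_i=X_i/X_{m+1}$. Set $f=X_{m+1}^{N+e}g(x)$, where $e=0$ if $q\geq2$ and $e=m$ if $q=1$. Then $f$ is a homogeneous polynomial.

The forms $[\kappa]$ used above have $\kappa_0\geq-m$. The pullback of $[\kappa]$ is a polynomial form times $f^{-q-|\kappa|}X_{m+1}^r$, where
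\[
r=(N+e)q+e|\kappa|+2\kappa_0-m-1\geq0.
\]
The primitives we used are combinations of contractions of these forms with the vector fields $x_i\partial/\partial x_i$, which lift to $X_i\partial_i$. So the pullback $\wt\alpha$ of $\alpha$ is an exact $m$-form over $R_f$, of pole order at most $q$. Any primitive of $\wt\alpha$ has pole order at least $q+m-1$, as we see by setting $X_{m+1}=1$ and the later variables equal to zero. This completes the proof of (1).
\end{s}

\begin{s}
Finally take $m=n-1$, and let $\iota$ be contraction with $\E$. We have $\wt\alpha=\iota\gamma$ for an $n$-form $\gamma$ of weight zero and pole order at most $q$. The form $(\deg f)\gamma=\frac{df}{f}\wedge\wt\alpha$ is exact. Let $\gamma=d\beta$; we may replace $\beta$ by its component of weight zero. Then $\wt\alpha=-d\iota\beta$. So $\beta$ has pole order at least $q+n-2$. This proves (2).

By \eqref{lci}, an $n$-form of pole order at most $q$ whose class vanishes in $H^*(P_{q+c})$ has a primitive of pole order at most $q+c-1$. Our examples with $j=n$ therefore force $c\geq n$ in general, and $c\geq n-1$ in the graded case. By \ref{crit}, neither page in Theorem \ref{main} can be lowered.
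\end{s}

\end{document}
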